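# A short proof of Hölder regularity for the Bernoulli problem with unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snelson and Teixeira proved Hölder continuity of minimizers of $\int A\nabla u\cdot\nabla u+\varphi 1_{\{u>0\}}$ for measurable elliptic $A$ and $\varphi\in L^q_{\rm weak}$, $q>d/2$. We give a one-page proof. A truncation shows that a minimizer is *uniformly* within $Cr^{1-d/(2q)}$ of its $A$-harmonic replacement on every ball of radius $r$, and a geometric sum then gives the theorem. The proof also reaches the De Giorgi–Nash exponent itself when that exponent is smaller than $1-d/(2q)$. We correct an omitted term in the original estimate, and we derive the free boundary growth and density theorems from the same comparison.

## 1. Introduction

### Setting

Let $U\subset\mathbb R^d$, $d\ge2$, be bounded and open. Let $A(x)$ be measurable and symmetric, with $0<\lambda I\le A\le\Lambda I$. Fix $d/2<q<\infty$ and a measurable function $\varphi$, of any sign, with
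$$
N:=\|\varphi\|_{L^q_{\rm weak}(U)}=\sup_{t>0}\,t\,|\{|\varphi|>t\}|^{1/q}<\infty .
$$
Write
$$
\beta=1-\frac d{2q},\qquad q'=\frac q{q-1},\qquad a(u,v)=\int_U A\nabla u\cdot\nabla v,\qquad J(u)=a(u,u)+\int_U\varphi\,1_{\{u>0\}} .
$$
We call $u\in H^1(U)$ a *minimizer* if $J(u)\le J(u-v)$ for all $v\in H^1_0(U)$. No sign condition is imposed on $u$. A minimizer with prescribed boundary data on $\Omega$, as in [ST], is a minimizer in this sense on each open $U=\Omega'\subseteq\Omega$ where $N$ is finite.

A function $h\in H^1(B)$ on a ball $B\subset U$ is *$A$-harmonic* if $a(h,v)=0$ for all $v\in H_0^1(B)$. The *replacement* of $u$ in $B$ is the unique $A$-harmonic function in $u+H^1_0(B)$.

The main proof quotes two results. The first is the Sobolev inequality [GT, §7.7]:
$$
\|v\|_{L^{d/(d-1)}}\le\|\nabla v\|_{L^1},\qquad v\in W_0^{1,1}(B).\tag{1}
$$
The second is the De Giorgi–Nash estimate [GT, Theorem 8.24]. There are $\alpha_0\in(0,1)$ and $C_0$, depending only on $d,\lambda,\Lambda$, such that every $A$-harmonic $h$ on a ball $B_r$ satisfies
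$$
\sup_{B_{r/2}}|h|+r^{\alpha_0}[h]_{C^{\alpha_0}(B_{r/2})}\le C_0\,r^{-d/2}\|h\|_{L^2(B_r)}.\tag{2}
$$
This estimate defines the exponent $\alpha_0$ in the theorem, as it does in [ST, (1.3)]. Any exponent for which (2) holds may be used.

### The theorem

**Theorem 1.** *Let $0<\alpha\le\min\{\alpha_0,\beta\}$, with strict inequality if $\alpha_0=\beta$. Every minimizer $u$ belongs to $C^\alpha_{\rm loc}(U)$, and for every compact $K\subset U$,*
$$
\|u\|_{C^\alpha(K)}\le C\big(\|u\|_{L^2(U)}+N^{1/2}\big).\tag{3}
$$
*The constant $C$ depends only on $d,\lambda,\Lambda,q,\alpha$ and $\operatorname{dist}(K,\partial U)$.*

The main theorem of Snelson and Teixeira [ST, Theorem 1] gives the exponent $\beta$ when $\beta<\alpha_0$, and every exponent below $\alpha_0$ otherwise. Theorem 1 covers all these cases, and it adds $\alpha=\alpha_0$ when $\alpha_0<\beta$.

**A necessary correction.** In [ST] the right side of (3) is printed as $C\|u\|_{L^2}$, with $C$ depending on $N$. That inequality is false, as Section 3 shows. The normalization in the proof of [ST, Theorem 4] multiplies $u$ by a factor $\kappa$ and tacitly uses $\kappa\le1$. Once this is enforced, the resulting bound is $C(N)(1+\|u\|_{L^2})$, which follows from (3). Estimate (3) also gives the printed form whenever $\|u\|_{L^2}\ge\min\{1,N^{1/2}\}$.

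### Previous proofs

The proof in [ST] uses a Caccioppoli inequality, an approximation lemma proved by compactness, a one-step improvement of mean oscillation, and an induction over rescaled minimizers. It ends by passing from mean oscillation to Hölder continuity.

Compactness can be avoided by comparing $u$ with its replacement in an integral norm. Araújo, Sá, Teixeira and Urbano [ASTU, §2.2] do this for measurable $A$ and potentials dominated by an $L^q$ function, and obtain every $\alpha<\min\{\alpha_0,\beta\}$. Ma [Ma, §2] uses the same scheme for the Laplacian.

This is the classical Morrey–Campanato method; see [GG] and [HL, Chapter 3]. It adapts to weak $L^q$, and it is the simplest earlier route to the theorem that I know. After the energy comparison, it requires an integral decay inequality, an iteration lemma or induction, and Morrey's or Campanato's theorem to recover pointwise information.

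### What is new

We use as competitors the truncations of $u$ between $h-t$ and $h+t$, where $h$ is the replacement. The classical comparison is the case $t=0$, and the same computation works for every $t$. Together these comparisons bound $u-h$ in $L^\infty$, with an explicit constant (Lemma 2). The theorem then follows by summing (2) over dyadic balls.

The proof therefore needs no compactness, Caccioppoli inequality, smallness normalization, rescaled functionals, iteration lemma, or Morrey–Campanato theorem. In their place it has one elementary differential inequality and one geometric sum.

The underlying devices are classical. Truncation goes back to De Giorgi and Stampacchia [S]. The differential inequality is the one in [LU, Chapter 2, Lemma 5.1]; see also [T] on boundedness of minimizers. Telescoping harmonic approximations is the device in Wang's proof of the Schauder estimates [W]. Each is carried out in full below. The contribution here is the uniform comparison for Bernoulli minimizers, which I have not found in the literature, and the proofs it gives.

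Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are complements.

## 2. Proof of Theorem 1

For every measurable $E\subset U$,
$$
\int_E|\varphi|\le\int_0^\infty\min\{|E|,(N/t)^q\}\,dt=q'N|E|^{1-1/q}.\tag{4}
$$
Replacing $u$ by $u-v$ changes $1_{\{u>0\}}$ only on $\{v\neq0\}$. So, with $M=(q'N/\lambda)^{1/2}$, minimality gives
$$
a(u,u)-a(u-v,u-v)\le\lambda M^2\,|\{v\ne0\}|^{1-1/q}\tag{5}
$$
for all $v\in H^1_0(U)$. This is the only property of $u$ used in this section.

**Lemma 2 (uniform comparison).** *Let $B$ be a ball and $u\in H^1(B)$. Suppose that (5) holds for all $v\in H^1_0(B)$, with some $M\ge0$ and $q>d/2$. Then the replacement $h$ of $u$ in $B$ satisfies*
$$
\|u-h\|_{L^\infty(B)}\le\Big(1+\frac1\gamma\Big)M|B|^{\gamma},\qquad \gamma=\frac1d-\frac1{2q}=\frac\beta d .
$$

*Proof.* We may assume $M>0$. Put $w=u-h$, and for $t\ge0$ let
$$
v=\operatorname{sgn}(w)\,(|w|-t)^+\in H_0^1(B),\qquad m(t)=|\{|w|>t\}|,\qquad F(t)=\int_B|v|=\int_t^\infty m(s)\,ds .
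$$
Since $h$ is $A$-harmonic and $\nabla v=1_{\{|w|>t\}}\nabla w$, we have $a(u,v)=a(w,v)=a(v,v)$. The left side of (5) is therefore $2a(u,v)-a(v,v)=a(v,v)$, and ellipticity gives
$$
\|\nabla v\|_{L^2}^2\le M^2m^{1-1/q}.
$$
By Hölder's inequality and (1),
$$
F\le m^{1/d}\|\nabla v\|_{L^1}\le m^{1/d+1/2}\|\nabla v\|_{L^2}\le M\,m^{1+\gamma}.
$$
The function $F$ is Lipschitz and nonincreasing, with $F'=-m$ a.e. Hence $G=(F/M)^{\gamma/(1+\gamma)}$ satisfies $G(0)\le|B|^\gamma$ and, a.e. where $F>0$,
$$
G'=-\frac{\gamma}{(1+\gamma)M}\cdot\frac{m}{(F/M)^{1/(1+\gamma)}}\le-\frac{\gamma}{(1+\gamma)M}.
$$
Thus $F(t)=0$ at $t=(1+1/\gamma)M|B|^\gamma$, which means that $|w|\le t$ a.e. ∎

*Proof of Theorem 1.* Fix a ball $B_R(x)\subset U$ and put $H=\|u\|_{L^2(U)}+N^{1/2}$. Constants may depend on $R$. Let $h_k$ be the replacement of $u$ in $B^k:=B_{2^{-k}R}(x)$. By Lemma 2,
$$
|u-h_k|\le CH\,2^{-k\beta}\quad\text{a.e. in }B^k.\tag{6}
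$$
Set $g_0=h_0$ and $g_k=h_k-h_{k-1}$ for $k\ge1$. Each $g_k$ is $A$-harmonic in $B^k$. By (6), $\|g_0\|_{L^2(B^0)}\le CH$, and $|g_k|\le CH2^{-k\beta}$ in $B^k$ for $k\geq1$. So (2) gives $|h_0|\le CH$ in $B^1$ and
$$
\operatorname*{osc}_{B^{n+1}}g_k\le CH\,2^{-k\beta}\,2^{-(n-k)\alpha_0}\qquad(0\le k\le n).
$$
In $B^n$ we have $u=g_0+\dots+g_n+(u-h_n)$. Therefore $|u|\le CH$ a.e. in $B^1$, and
$$
\operatorname*{ess\,osc}_{B^{n+1}}u\le CH\,2^{-n\alpha}\sum_{k=0}^n2^{-k(\beta-\alpha)}\,2^{-(n-k)(\alpha_0-\alpha)}\le CH\,2^{-n\alpha}.\tag{7}
$$
Here $u-h_n$ is absorbed in the term $k=n$, by (6). The sum is bounded because $\beta-\alpha$ and $\alpha_0-\alpha$ are nonnegative and not both zero.

By (7), the essential oscillation of $u$ vanishes at every point of $U$, so $u$ has a continuous representative. Now take $R=\operatorname{dist}(K,\partial U)$, so that $|u|\le CH$ on $K$. For $x,y\in K$ with $0<|x-y|<R/2$, apply (7) with the largest $n$ such that $y\in B^{n+1}$. This gives $|u(x)-u(y)|\le CH|x-y|^\alpha$. For $|x-y|\ge R/2$, the same bound follows from $|u|\le CH$. ∎

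*Remark.* The matrix $A$ never changes in this proof. So if (2) holds for a particular $A$ with a better exponent, such as $\alpha_0=1$, then Theorem 1 holds with that exponent. The proof also applies to $q=\infty$, with $N=\|\varphi\|_{L^\infty}$ and $q'=1$.

## 3. The term $N^{1/2}$ cannot be omitted

**Proposition 3.** *Let $U=B_1$, $A=I$, $q>d/2$ and $\alpha>0$. There are weights $\varphi_\varepsilon\ge0$ with $N=1$, corresponding minimizers $u_\varepsilon\geq0$, and points $x_\varepsilon,y_\varepsilon\to0$ with $x_\varepsilon\in\partial\{u_\varepsilon>0\}$, such that*
$$
\frac{|u_\varepsilon(y_\varepsilon)-u_\varepsilon(x_\varepsilon)|}{|y_\varepsilon-x_\varepsilon|^\alpha\,\|u_\varepsilon\|_{L^2(B_1)}}\longrightarrow\infty\qquad\text{as }\varepsilon\to0 .
$$

*Proof.* For $\tau>0$, the substitution $(u,\varphi)\mapsto(\tau u,\tau^2\varphi)$ preserves both minimality and the quotient. We may therefore ignore the normalization $N=1$.

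Take $\varphi_\varepsilon=|B_\varepsilon|^{-1}1_{B_\varepsilon}$, and let $u_\varepsilon$ minimize $J$ with boundary value $1$. It exists by the direct method and Fatou's lemma. It is nonnegative by comparison with $u_\varepsilon^+$, and continuous by Theorem 1.

The competitor $(1-\log|x|/\log\varepsilon)^+$ vanishes on $B_\varepsilon$ and has energy at most $C/|\log\varepsilon|$. So $J(u_\varepsilon)\to0$. For small $\varepsilon$, the function $u_\varepsilon$ must then have a zero in $B_\varepsilon$, since otherwise $J(u_\varepsilon)\ge1$.

By Poincaré's inequality, $u_\varepsilon\to1$ in $L^2(B_1)$. Hence there are points $y_\varepsilon\to0$ with $u_\varepsilon(y_\varepsilon)\ge1/2$. The segment from $y_\varepsilon$ to a zero in $B_\varepsilon$ contains a point $x_\varepsilon\in\partial\{u_\varepsilon>0\}$. The numerator of the quotient is at least $1/2$, and the denominator tends to $0$. ∎

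## 4. The free boundary theorems

Lemma 2 also gives the other two results stated in the introduction of [ST]. Here we use one more classical fact, Moser's Harnack inequality [GT, §8.8]: a nonnegative $A$-harmonic function $h$ on $B_r(x_0)$ satisfies $\sup_{B_{r/2}(x_0)}h\le C_Hh(x_0)$, where $C_H=C_H(d,\lambda,\Lambda)$.

Let $u\ge0$ be a minimizer with $u(x_0)=0$. Let $h$ be its replacement in $B_r(x_0)\subset U$, and put $e=\|u-h\|_{L^\infty(B_r(x_0))}$. Both functions are continuous, so $0\le u\le h+e$ everywhere in the ball and $h(x_0)+e\le2e$. Harnack's inequality for $h+e$ gives
$$
\sup_{B_{r/2}(x_0)}u\le2C_H\|u-h\|_{L^\infty(B_r(x_0))}.\tag{8}
$$
Combining (8) with Lemma 2 proves the following.

**Theorem 4 (growth).** *If $u\geq0$ is a minimizer and $u(x_0)=0$, then*
$$
u(x)\le C(d,\lambda,\Lambda,q)\,N^{1/2}|x-x_0|^{\beta}\qquad\text{for }|x-x_0|\le\tfrac12\operatorname{dist}(x_0,\partial U).
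$$

This is [ST, Theorem 2], with $N^{1/2}$ in place of the factor $\|u\|_{L^2}$, which Proposition 3 rules out. The bound does not depend on the size of $u$.

**Theorem 5 (density).** *Let $u\ge0$ be a minimizer, with $0\in\partial\{u>0\}$ and $B_{r_0}\subset U$. Suppose that for some $p\ge q$ and $c_0>0$,*
$$
|\{\varphi>t\}\cap B_r|\ge\min\{c_0t^{-p},|B_r|\}\qquad(t>0,\ 0<r<r_0).\tag{9}
$$
*Put $\beta_*=1-d/(2p)$ and $P=q'(\beta_*/\beta-1/p)$. Then there is $c>0$ such that, for $0<r<r_0$,*
$$
|\{u>0\}\cap B_r|\ge c|B_r|^{\beta_*/\beta},\qquad|\{u=0\}\cap B_r|\ge c|B_r|^{P}.
$$
*If $p=q$, both exponents equal $1$.*

These are the conclusions of [ST, Theorem 3], with $q_+=q$ and $q_-=p$. The hypotheses there are printed with $p\le q$ and $\varphi\in L^q$, which is incompatible with (9) as $t\to\infty$. For $\varphi\in L^q_{\rm weak}$, condition (9) forces $p\geq q$, so Theorem 5 covers every case that can occur.

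*Proof.* By monotonicity we may assume $r\le r_0/2$. Taking $t=\mu:=(c_0/|B_r|)^{1/p}$ in (9) shows that $\varphi>\mu$ a.e. in $B_r$.

*Nondegeneracy.* We first prove an estimate of Alt–Caffarelli type [AC]. Choose $x\in B_{r/2}$ with $u(x)>0$. For $0<\rho\le r/2$, set
$$
I(\rho)=\int_{B_\rho(x)}u^2,\qquad Y(\rho)=\frac{I(\rho)}{\mu\rho^{d+2}},\qquad S=\{u>0\}\cap B_{\rho/2}(x).
$$
Take $\theta\in C_c^\infty(B_\rho(x))$ with $0\le\theta\le\pi/2$, $\theta=\pi/2$ on $B_{\rho/2}(x)$, and $|\nabla\theta|\le C/\rho$. Put $f=u\sin\theta$. Expanding the gradients gives the standard localization identity
$$
a(u\cos\theta,u\cos\theta)+a(f,f)=a(u,u)+\int u^2A\nabla\theta\cdot\nabla\theta .
$$
So $J(u)\le J(u\cos\theta)$ implies
$$
\lambda\|\nabla f\|_{L^2}^2+\mu|S|\le C\rho^{-2}I(\rho).
$$
Applying Hölder's inequality and (1) to $f^2$, we get
$$
I(\rho/2)=\int_Sf^2\le2|S|^{1/d}\|f\|_{L^2}\|\nabla f\|_{L^2}\le C\,Y(\rho)^{1/d}I(\rho).
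$$
Thus $Y(\rho/2)\le C_1Y(\rho)^{1+1/d}$, with $C_1=C_1(d,\lambda,\Lambda)$. If $Y(r/2)\le C_1^{-d}$, then $Y(2^{-k}r)\le C_1^{-d}$ for all $k\ge1$. This is impossible, since $u(x)>0$ forces $Y(\rho)\to\infty$ as $\rho\to0$. Hence
$$
\int_{B_r}u^2\ge I(r/2)\ge c\mu r^{d+2}\geq c\,r^{d+2\beta_*}.\tag{10}
$$

*The positive phase.* By Theorem 4, $u\le Cr^\beta$ in $B_r$. So (10) gives
$$
|\{u>0\}\cap B_r|\ge c\,r^{d+2(\beta_*-\beta)}.
$$
This implies the first claim, because $d+2(\beta_*-\beta)\le d\beta_*/\beta$.

*The zero phase.* Let $Z=\{u=0\}\cap B_r$, and define $\sigma$ and $s$ by
$$
\sigma=\frac{2\beta}{q'(d+2\beta)},\qquad \frac1s=\frac1q+\sigma .
$$
Since $\sigma<2\beta/d$, we have $s>d/2$. Let $v\in H^1_0(B_r)$. As $u$ and $\varphi$ are nonnegative in $B_r$, replacing $u$ by $u-v$ increases the second term of $J$ by at most
$$
\int_{Z\cap\{v\neq0\}}\varphi\le q'N\,|Z|^{\sigma}\,|\{v\ne0\}|^{1-1/s},
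$$
where we used (4). So Lemma 2 applies in $B_r$ with $(s,M|Z|^{\sigma/2})$ in place of $(q,M)$. Combining it with (8), and with (10) at radius $r/2$, gives
$$
c\,r^{\beta_*}\le\sup_{B_{r/2}}u\le C\Big(\frac{|Z|}{|B_r|}\Big)^{\sigma/2}r^\beta .
$$
Therefore $|Z|\ge c|B_r|^{1+2(\beta_*-\beta)/(d\sigma)}$. The exponent equals
$$
1+q'\Big(\frac1q-\frac1p\Big)\Big(1+\frac d{2\beta}\Big)=q'\Big(\frac{\beta_*}{\beta}-\frac1p\Big)=P,
$$
which proves the second claim. ∎

## References

[AC] H. W. Alt and L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981), 105–144.

[ASTU] D. J. Araújo, G. S. Sá, E. V. Teixeira and J. M. Urbano, *Oscillatory free boundary problems in heterogeneous media*, arXiv:2404.03060.

[GG] M. Giaquinta and E. Giusti, *On the regularity of the minima of variational integrals*, Acta Math. 148 (1982), 31–46.

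[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., Courant Lecture Notes 1, AMS, 2011.

[LU] O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[Ma] K. Ma, *A short proof of optimal regularity for minimizers of the Alt–Phillips problem*, arXiv:2607.08685.

[S] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965), 189–257.

[ST] S. Snelson and E. V. Teixeira, *On the Bernoulli problem with unbounded jumps*, arXiv:2210.11494. Numbering and quoted statements refer to the arXiv text.

[T] G. Talenti, *Boundedness of minimizers*, Hokkaido Math. J. 19 (1990), 259–279.

[W] X.-J. Wang, *Schauder estimates for elliptic and parabolic equations*, Chinese Ann. Math. Ser. B 27 (2006), 637–642.
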